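\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rred}{R^{\mathrm{red}}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Z}{\mathbf{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

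\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}

\title{A Herbrand--Ribet theorem for closed $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable $3$-manifold and let $\rhobar$ be a mod~$p$ representation of $\pi_1(M)$ which is the sum of two distinct irreducible ones. Under a finiteness assumption on its reducible lifts, we prove that $\rhobar$ is the reduction of an irreducible representation over a complete discretely valued field if and only if the corresponding Reidemeister torsion vanishes modulo~$p$. When $\rhobar$ has dimension two and $M$ is non-Haken, this field has characteristic zero. This is a topological counterpart of Ribet's converse to Herbrand's theorem.

In the same case we show that the irreducible lifts form a finite flat Gorenstein scheme, which meets the reducible locus exactly along the zero scheme of the torsion. No bound is assumed on the dimension of the space of extensions between the two summands.

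The proofs use the relation supplied by a Heegaard surface and Serre duality along the projective space of extension classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed, connected, orientable $3$-manifold with fundamental group~$\pi$, and let $p$ be a prime number. We write $k=\Fpbar$ and let $W$ be the ring of Witt vectors of~$k$. This article deals with representations
\begin{equation}\label{rep}
\rhobar=\sbar_1\oplus\sbar_2\colon\pi\longrightarrow\GL_n(k),
\end{equation}
where $\sbar_1$ and $\sbar_2$ are irreducible and non-isomorphic, of dimensions $n_1$ and~$n_2$.

By a \emph{coefficient field} we mean either a finite extension of $W[1/p]$ or a field of Laurent series~$k((u))$. If $L$ is such a field, with valuation ring~$\OO_L$, a \emph{lift} of $\rhobar$ over $L$ is a homomorphism $\rho\colon\pi\rightarrow\GL_n(\OO_L)$ whose reduction has semi-simplification~$\rhobar$. We call the lift \emph{irreducible} if it is absolutely irreducible over~$L$. The problem we consider is to decide when an irreducible lift exists.

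For Galois groups, the model answer is due to Ribet \cite{Rib76}: if $p$ divides a suitable Bernoulli number, a reducible mod~$p$ representation comes from a cusp form, hence from an irreducible $p$-adic representation. Mazur \cite{Maz77} measured such congruences exactly in prime level, by computing the index of the Eisenstein ideal. Both results draw on a supply of modular forms. In the analogy between number rings and $3$-manifolds (see \cite{Mor12}), Bernoulli numbers correspond to Reidemeister torsions, but there is no such supply.

The closest topological results known to us concern manifolds with torus boundary and complex representations, with the eigenvalue of a meridian in the role of the prime~$p$. Frohman and Klassen \cite{FrKl91}, and then Heusener, Porti and Su\'arez Peir\'o \cite{HPS01}, showed that the abelian representation attached to a \emph{simple} zero of the Alexander polynomial is a limit of irreducible ones. Heusener and Porti \cite{HePo15} extended this to sums of two irreducible representations, at a simple zero of the twisted polynomial. In the opposite direction, Chinburg, Reid and Stover \cite{CRS22} use the Alexander polynomial to constrain the primes at which the quaternion algebras of Dehn surgeries ramify. For closed manifolds we are not aware of an earlier existence theorem. We prove one here, with no simplicity assumption.

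Let $R_i$ be the universal deformation ring of $\sbar_i$ over~$W$, in the sense of~\cite{Maz89}, and let $\sigma_i^{\mathrm{univ}}$ be the universal deformation. Put
\[
\Rred=R_1\widehat{\otimes}_WR_2,\qquad V=\Hom_{\Rred}\left(\sigma_2^{\mathrm{univ}},\sigma_1^{\mathrm{univ}}\right),\qquad \Vbar=\Hom_k(\sbar_2,\sbar_1).
\]
We show in paragraph~\ref{ss:torsion} that the Fitting ideal of $H^2(M,V)$ is principal. We denote by $\tau\in\Rred$ a generator and call it the \emph{torsion} of~$\rhobar$. It lies in the maximal ideal precisely when $H^1(M,\Vbar)\neq0$. Our standing assumption is the following.
\begin{enumerate}
\item[(H)] The ring $\Rred$ is finite over $W$, and $H^1(M,V\otimes L)=0$ for every $W$-algebra map from $\Rred$ to a coefficient field $L$ of characteristic zero.
\end{enumerate}
The second condition says that $\tau$ does not vanish in characteristic zero. If $n=2$, then (H) holds for all $p$ and all $\rhobar$ as soon as the universal abelian cover of $M$ is a rational homology sphere. We call $M$ \emph{non-Haken} if it is irreducible and contains no closed two-sided incompressible surface. Our main result is the following.

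\begin{theorem}\label{main}
Assume \textup{(H)}. Then $\rhobar$ has an irreducible lift if and only if
\[
H^1(M,\Vbar)\neq0.
\]
If $n=2$ and $M$ is non-Haken, every irreducible lift has characteristic zero.
\end{theorem}

Our second result measures the congruence between irreducible and reducible lifts. Let $R$ be the closed $W$-subalgebra generated by the traces in the universal lifting ring (that is, the framed deformation ring) of~$\rhobar$. The representation $\sigma_1^{\mathrm{univ}}\oplus\sigma_2^{\mathrm{univ}}$ defines a map $R\rightarrow\Rred$, which turns out to be onto. Let $J$ be its kernel and put
\[
T=R/\Ann_R(J).
\]
The ring $T$ and its ideal $JT$ take the place of the cuspidal Hecke algebra and of the Eisenstein ideal.

\begin{theorem}\label{main2}
Assume \textup{(H)}, and assume that $\rhobar$ has no irreducible lift of characteristic~$p$; this is the case if $n=2$ and $M$ is non-Haken. Then the following hold.
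\begin{enumerate}[\upshape(i)]
\item The rings $R$ and $T$ are free of finite rank over~$W$, and $T$ is either zero or Gorenstein.
\item The geometric points of $T[1/p]$ correspond bijectively to the isomorphism classes of irreducible lifts of~$\rhobar$ over an algebraic closure of~$W[1/p]$.
\item We have
\[
T/JT\simeq\Rred/(\tau)\quad\text{and}\quad R\simeq\Rred\times_{\Rred/(\tau)}T.
\]
\end{enumerate}
\end{theorem}

In dimension two, these theorems describe the homology of the universal abelian cover in the way Eisenstein congruences describe the class group of a cyclotomic field.

\begin{cor}\label{cor:HR}
Let $M$ be non-Haken, let $M'$ be its universal abelian cover, and assume that $H_1(M',\Z)$ is finite. Let $p$ be a prime not dividing the order of $H_1(M,\Z)$.
\begin{enumerate}[\upshape(i)]
\item Let $\chi\colon H_1(M,\Z)\rightarrow k^\times$ be a non-trivial character, and let $m$ be the length of the $\chi$-part of $H_1(M',\Z)\otimes W$. Then $\chi\oplus\mathbf{1}$ has an irreducible lift of characteristic zero if and only if $m>0$, and $T/JT\simeq W/p^mW$.
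\item The prime $p$ divides the order of $H_1(M',\Z)$ if and only if some absolutely irreducible representation $\pi\rightarrow\GL_2(\OO_L)$, with $L$ of characteristic zero, has reducible reduction.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:surgery}
Let $M$ be a non-Haken manifold obtained by $a/b$-surgery on a knot in $S^3$ whose Alexander polynomial $\Delta$ vanishes at no complex $a$-th root of unity. Let $\zeta\neq1$ be an $a$-th root of unity in~$k$. The abelian representation sending the meridian to $\mathrm{diag}(\zeta,1)$ has an irreducible lift of characteristic zero if and only if $\Delta(\zeta)=0$ in~$k$.
\end{cor}

We should say plainly what is and is not achieved. The problem treated here is suggested by the analogy above, and we do not know that it has been stated as a conjecture. If one asks for lifts of characteristic zero, our solution is complete, under~(H), only for $n=2$ and $M$ non-Haken. In the other cases we cannot rule out that all the irreducible lifts given by Theorem~\ref{main} have characteristic~$p$.

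Let us describe the method. When $H^1(M,\Vbar)$ is a line, there is a single non-split extension of $\sbar_2$ by~$\sbar_1$. Its deformation ring has positive dimension by a count of generators and relations, and this produces an irreducible lift. When $H^1(M,\Vbar)$ is larger the count gives nothing, because the projective space of extensions already has positive dimension. We therefore deform all the extensions at once. The resulting space is the zero scheme of a section of a vector bundle on a smooth variety with trivial canonical bundle. Thanks to the Heegaard relation, the rank of the bundle equals the dimension of the variety. We show that the associated Koszul complex has no cohomology in positive degrees. By duality it has none in negative degrees either, and this is the flatness of~$T$.

Several ingredients come from elsewhere. Deformations of non-split extensions are used in \cite{SkWi99}, the ideal $J$ is the reducibility ideal of \cite{BeCh09}, and projective families of extensions above a fixed semi-simple representation appear in \cite{WE18}. The direct image of a Koszul complex is the basic tool of the geometric technique explained in \cite{Wey03}, and ideals generated by the entries of $Ax$ together with $\det A$ were studied in \cite{Her74}.

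Section~\ref{s:deformations} gives explicit equations for the ring $R$ and relates them to the torsion. Section~\ref{s:Koszul} contains the flatness statement, which is independent of topology. The theorems and their corollaries are deduced in Section~\ref{s:proofs}.

\section{Deformation rings and torsion}\label{s:deformations}

In this section we present $R$ as the degree zero part of an explicit graded ring. The outcome is summarized in Propositions~\ref{prop:equations} and~\ref{prop:torsion}. Assumption (H) is not used.

\subsection{Notation and definitions}\label{ss:notation}
Fix a Heegaard splitting $M=H\cup_\Sigma H'$ of genus $g\geq3$. The group $F=\pi_1(H)$ is free, on generators $a_1,\dots,a_g$ say. Choose standard generators $b_1,c_1,\dots,b_g,c_g$ of $\pi_1(\Sigma)$ such that the $b_j$ bound a complete system of meridian discs of~$H'$. Let $w_j$ and $v_j$ be the images of $b_j$ and $c_j$ in~$F$. Then $\pi$ is the quotient of $F$ by the relations $w_j=1$, and
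\begin{equation}\label{eq:Heegaard}
\prod_{j=1}^g w_jv_jw_j^{-1}v_j^{-1}=1\quad\text{in }F.
\end{equation}
Since $\pi_1(\Sigma)\rightarrow\pi$ is onto, the images of the $v_j$ generate~$\pi$.

Let $U$ be a $\pi$-module. We identify a cocycle $c\colon F\rightarrow U$ with the vector $(c(a_i))_i\in U^g$. The handle decomposition shows that $H^*(M,U)$ is computed by the complex
\begin{equation}\label{eq:cellular}
U\xrightarrow{\ d^0\ }U^g\xrightarrow{\ d^1\ }U^g\xrightarrow{\ d^2\ }U,
\end{equation}
where
\[
d^0(z)=(a_iz-z)_i,\qquad d^1(c)=(c(w_j))_j,\qquad d^2\big((z_j)_j\big)=\sum_j(z_j-v_jz_j).
\]

We write $\gl=\Mat_n(W)$ and denote by $\gl_{11},\gl_{12},\gl_{21},\gl_{22}$ its four blocks for the partition $n=n_1+n_2$. The elementary matrices are denoted by~$e_{ij}$. A subscript $k$ indicates reduction modulo~$p$. A \emph{test ring} is a complete noetherian local $W$-algebra $B$ with residue field~$k$, and a \emph{lifting} is a representation over a test ring whose reduction is equal to~$\rhobar$.

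\subsection{The setting}\label{ss:setting}
Let $F$ act on $\gl_k$ by conjugation through~$\rhobar$. The map $d^0\colon\gl_k\rightarrow\gl_k^g$ respects the blocks. By Schur's lemma, its kernel is the plane of block diagonal matrices with scalar blocks. For $\alpha,\beta\in\{1,2\}$, choose a direct summand $N_{\alpha\beta}$ of $\gl_{\alpha\beta}^g$ whose reduction is a complement of $d^0(\gl_{\alpha\beta,k})$, and let $N$ be the sum of these four modules. Put
\[
r=(g-1)n_1n_2,\qquad s=(g-1)(n_1^2+n_2^2)+2.
\]
Then $N_{12}$ and $N_{21}$ have rank $r$, and $N_{11}\oplus N_{22}$ has rank~$s$. Choose linear coordinates $x_1,\dots,x_r$ on $N_{12}$ and $y_1,\dots,y_r$ on~$N_{21}$. Let $t_1,\dots,t_s$ be the union of systems of coordinates on $N_{11}$ and on~$N_{22}$.

We grade the polynomial ring $P=W[t,x,y]$ by
\[
\deg t_i=0,\qquad\deg x_i=1,\qquad\deg y_i=-1.
\]
Its degree zero part is $P_0=W[t,x_iy_j]$. Let $S_0$ be the completion of $P_0$ at $(p,t,x_iy_j)$, with maximal ideal~$\m_0$, and put
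\[
S=P\otimes_{P_0}S_0=\bigoplus_{d\in\Z}S_d .
\]
Thus $S_d$ is the set of power series in $\widehat S=W[[t,x,y]]$ all of whose monomials have degree~$d$, and $\widehat S=\prod_dS_d$. The noetherian ring $S$ has a unique maximal homogeneous ideal, namely $(p,t,x,y)$, which we call the \emph{origin}. The graded Nakayama lemma therefore applies to~$S$. In particular, finitely generated graded projective $S$-modules have homogeneous bases.

We grade the algebra $\gl\otimes S$ by placing $\gl_{12}$ in degree $-1$, $\gl_{21}$ in degree $1$, and the diagonal blocks in degree~$0$. Choose block diagonal matrices $\widetilde a_i\in\GL_n(W)$ reducing to $\rhobar(a_i)$, and let $(\nu_1,\dots,\nu_g)\in N\otimes S$ be the tautological element. We define
\[
\rho_S\colon F\longrightarrow\GL_n(S),\qquad \rho_S(a_i)=(1+\nu_i)\,\widetilde a_i .
\]
This makes sense because these matrices have degree $0$ and their determinants are units of~$S_0$. All the matrices $\rho_S(\gamma)$ have degree~$0$, and so their traces lie in~$S_0$. Finally, we set
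\[
E=\big(\rho_S(w_j)-1\big)_{1\leq j\leq g}\in\gl^g\otimes S
\]
and let $I=\bigoplus I_d$ be the homogeneous ideal generated by the entries of~$E$.

\begin{lemma}\label{lem:versal}
Every lifting $\rho\colon F\rightarrow\GL_n(B)$ is conjugate under $1+\Mat_n(\m_B)$ to $\varphi\circ\rho_S$ for some local homomorphism $\varphi\colon\widehat S\rightarrow B$. It factors through $\pi$ if and only if $\varphi(I)=0$. Moreover, the diagonal blocks of $\rho_S$ induce an isomorphism
\[
\Rred\simeq S/(I,x,y)=S_0/(I_0,x_iy_j).
\]
\end{lemma}

\begin{proof}
Write $\rho(a_i)=(1+\mu_i)\widetilde a_i$, with $\mu\in\gl^g\otimes\m_B$. Conjugation by $1+z$, where $z\in\gl\otimes\m_B^m$, changes $\mu$ into $\mu-d^0(z)$ modulo~$\m_B^{m+1}$. Since $N_k$ is a complement of the image of~$d^0$, successive approximation brings $\mu$ into $N\otimes\m_B$. This proves the first assertion, and the second one is clear.

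The same argument, applied to $\sbar_\alpha$, shows that the formal completion of $N_{\alpha\alpha}$ carries a versal deformation of the representation $\sbar_\alpha$ of~$F$. Its tangent space maps isomorphically onto $H^1(F,\gl_{\alpha\alpha,k})$, so this deformation is universal. Now $S/(x,y)=W[[t]]$, and imposing the relations $w_j=1$ gives the last assertion.
\end{proof}

\subsection{Traces and irreducible lifts}\label{ss:traces}

\begin{lemma}\label{lem:traces}
The $W$-algebra $S_0$ is topologically generated by the traces $\tr\rho_S(\gamma)$, for $\gamma\in F$.
\end{lemma}

\begin{proof}
It is enough to show that $\m_0/(p,\m_0^2)$ is spanned by linear combinations of traces. We work modulo $p$ and write $\mathfrak n$ for the maximal ideal of $k[[t,x,y]]$.

Let $\mathfrak a$ be the kernel of $\rhobar$ on the group algebra $k[F]$. Our assumptions on $\sbar_1$ and $\sbar_2$ give $k[F]/\mathfrak a=\Mat_{n_1}(k)\times\Mat_{n_2}(k)$. Reducing $\rho_S$ modulo $\mathfrak n^2$ yields a map
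\[
\mathfrak a/\mathfrak a^2\longrightarrow\bigoplus_{\alpha,\beta}\gl_{\alpha\beta,k}\otimes N_{\alpha\beta,k}^*
\]
of bimodules over $k[F]/\mathfrak a$. We claim that it is onto. The four bimodules $\gl_{\alpha\beta,k}$ are simple and pairwise non-isomorphic, so the image has the form $\bigoplus\gl_{\alpha\beta,k}\otimes N'_{\alpha\beta}$ for some subspaces $N'_{\alpha\beta}$. Suppose that $\nu\in N_{\alpha\beta,k}$ is annihilated by~$N'_{\alpha\beta}$. The lifting over the dual numbers defined by $\nu$ then factors through the separable algebra $k[F]/\mathfrak a$. It is therefore trivial, which means that $\nu$ is a coboundary. Hence $\nu=0$, and the claim follows.

We can thus find $z,z'\in\mathfrak a$ with images $e_{1n}\otimes x_i$ and $e_{n1}\otimes y_j$. Then
\[
\tr\rho_S(zz')\equiv x_iy_j\pmod{\mathfrak n^3}.
\]
Both sides have degree~$0$, and the degree zero part of $\mathfrak n^3$ is contained in~$\m_0^2$. So the classes of the $x_iy_j$ are combinations of traces. In the same way, an element of $\mathfrak a$ with image $e_{11}\otimes t_i$ or $e_{nn}\otimes t_i$, according to the block of~$t_i$, has trace congruent to $t_i$ modulo~$\mathfrak n^2$. The degree zero part of $\mathfrak n^2$ is $\m_0^2+(x_iy_j)$, and the lemma follows.
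\end{proof}

Let $R^{\square}$ be the universal lifting ring of the representation $\rhobar$ of~$\pi$. Its universal property and Lemma~\ref{lem:versal} give maps in both directions between $R^\square$ and $\widehat S/I\widehat S=\prod_dS_d/I_d$. These maps preserve traces, so they identify the closed subalgebras generated by the traces. By Lemmas~\ref{lem:versal} and~\ref{lem:traces} we obtain
\begin{equation}\label{eq:R}
R=S_0/I_0,\qquad J=(x_iy_j)R,\qquad R/J=\Rred .
\end{equation}

\begin{lemma}\label{lem:points}
Up to finite extensions of the coefficient field~$L$, the following hold.
\begin{enumerate}[\upshape(i)]
\item For every lift $\rho$ of $\rhobar$ over $L$, there is a unique local $W$-algebra map $\varphi\colon R\rightarrow\OO_L$ such that $\tr\rho=\varphi\circ\tr\rho_S$.
\item The lift $\rho$ is irreducible if and only if $\varphi(J)\neq0$.
\item Every local $W$-algebra map $\varphi\colon R\rightarrow\OO_L$ with $\varphi(J)\neq0$ comes from an irreducible lift, which is unique up to isomorphism over~$L$.
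\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of~$L$. In a suitable basis, the reduction of $\rho$ is block triangular with diagonal blocks $\sbar_1$ and~$\sbar_2$. After conjugation by a matrix with scalar diagonal blocks $\varpi^{\pm1/2}$ and~$1$, the reduction is~$\rhobar$ itself. Lemma~\ref{lem:versal} then gives a map $\widehat\varphi\colon\widehat S/I\widehat S\rightarrow\OO_L$, and we let $\varphi$ be its restriction to~$R$. Uniqueness follows from Lemma~\ref{lem:traces}. This proves~(i).

If $\varphi(J)=0$, then $\widehat\varphi$ kills all the $x_i$ or all the~$y_j$, so that $\rho$ is block triangular. Conversely, if $\rho$ is reducible, then $\tr\rho=\tr\sigma_1+\tr\sigma_2$ for some deformations $\sigma_\alpha$ of~$\sbar_\alpha$. By uniqueness, $\varphi$ factors through~$\Rred$. This proves~(ii).

Let $\varphi$ be as in (iii). The matrix $(\varphi(x_iy_j))$ has rank one, and its entries lie in the maximal ideal. After adjoining $\varpi^{1/2}$, we can write it as $(\xi_i\eta_j)$ with all the $\xi_i$ and $\eta_j$ in the maximal ideal. Sending $x_i$ to $\xi_i$ and $y_j$ to $\eta_j$ extends the map $S_0\rightarrow\OO_L$ to~$\widehat S$. The ideal $I$ is generated in degrees $0$ and $\pm1$, and we have $y_jI_1\subset I_0$ and $x_iI_{-1}\subset I_0$. As the vectors $\xi$ and $\eta$ are non-zero, the extended map kills~$I$. We obtain a lift, which is irreducible by~(ii). Finally, an absolutely irreducible representation is determined by its trace.
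\end{proof}

\subsection{The Heegaard relation}\label{ss:relation}
The $gn^2$ equations $E=0$ are redundant, because of~\eqref{eq:Heegaard}. We can discard $n^2-2$ of them near the origin, and one more near each non-split extension.

\begin{prop}\label{prop:equations}
There exist a graded direct summand $\F$ of $\gl^g\otimes S$ containing~$E$, and a linear form $\lambda\colon\F\rightarrow S$ of degree~$0$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The module $\F$ has a homogeneous basis made of $r$ elements of degree~$-1$, $r$ elements of degree~$1$ and $s$ elements of degree~$0$.
\item We have $\lambda(E)=0$.
\item The form $\lambda$ is non-zero at every $k$-point $(t,x,y)=(0,\xi,0)$, with $\xi\neq0$, at which $E$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof we write $w_j$ and $v_j$ for their images under~$\rho_S$, and we put $\kappa_j=w_jv_jw_j^{-1}v_j^{-1}$. Define a linear map $D\colon\gl^g\otimes S\rightarrow\gl\otimes S$ of degree $0$ by
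\[
D\big((z_j)_j\big)=\sum_{j=1}^g\kappa_1\cdots\kappa_{j-1}\,(z_jv_j-v_jz_j)\,w_j^{-1}v_j^{-1}.
\]
For $z_j=w_j-1$, the $j$-th term is $\kappa_1\cdots\kappa_{j-1}(\kappa_j-1)$. The sum telescopes, and \eqref{eq:Heegaard} gives $D(E)=0$.

Consider a $k$-point at which $E$ vanishes, and let $\rho\colon\pi\rightarrow\GL_n(k)$ be the corresponding representation. At this point, $D$ is the map
\[
(z_j)_j\longmapsto\sum_j\left(z_j-v_jz_jv_j^{-1}\right).
\]
The orthogonal of its image for the trace form is the commutant of the~$v_j$. Since the $v_j$ generate $\pi$, we get
\begin{equation}\label{eq:image}
\mathrm{im}(D)=\mathrm{End}_\pi(\rho)^\perp\quad\text{at this point.}
\end{equation}

Let $\gl'\subset\gl$ be the module of matrices whose two diagonal blocks both have trace zero. We have
\[
\gl=\gl'\oplus W(e_{11}-e_{nn})\oplus We_{11}.
\]
Let $D'$ and $D''$ be the components of $D$ along the first two summands. By~\eqref{eq:image}, the image of $D$ at the origin is~$\gl'_k$. Hence $D'$ is onto, by the graded Nakayama lemma. We take $\F=\ker D'$ and let $\lambda$ be the restriction of $D''$ to~$\F$. Then (ii) is clear, and (i) follows by comparing the ranks of the graded pieces of $\gl^g$ and~$\gl'$.

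At a point as in (iii), the representation $\rho$ is the extension of $\sbar_2$ by $\sbar_1$ with cocycle $\xi\in N_{12,k}$. It is not split, by the choice of~$N_{12}$. As $\sbar_1\not\simeq\sbar_2$, its endomorphisms are scalar. By \eqref{eq:image}, the image of $D$ at this point is $\gl'_k\oplus k(e_{11}-e_{nn})$. Therefore $D''$ does not vanish on the kernel of~$D'$.
\end{proof}

\subsection{Computation of the torsion}\label{ss:torsion}
Fix a basis of $\F$ as in Proposition~\ref{prop:equations}, and let
\[
f_1,\dots,f_r\in S_1,\qquad f_1',\dots,f_r'\in S_{-1},\qquad h_1,\dots,h_s\in S_0
\]
be the coordinates of~$E$. They generate~$I$. In particular,
\begin{equation}\label{eq:Rred}
\Rred=W[[t_1,\dots,t_s]]/(\overline h_1,\dots,\overline h_s),
\end{equation}
where $\overline h_i$ is obtained from $h_i$ by setting $x=y=0$. Since $S_1=\sum_jS_0x_j$, we may write
\begin{equation}\label{eq:delta}
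f_i=\sum_{j=1}^rA_{ij}x_j\quad\text{with }A\in\Mat_r(S_0),\qquad\text{and we put }\delta=\det A.
\end{equation}
Cramer's rule gives $\delta x_i\in I$ for all~$i$. Consequently,
\begin{equation}\label{eq:deltaJ}
\delta J=0\quad\text{in }R.
\end{equation}

\begin{prop}\label{prop:torsion}
For every $\Rred$-algebra $B$, the kernel and cokernel of $A\colon B^r\rightarrow B^r$ are isomorphic to $H^1(M,V\otimes B)$ and $H^2(M,V\otimes B)$ respectively. In particular, the image $\tau$ of $\delta$ in $\Rred$ generates the Fitting ideal of $H^2(M,V)$.
\end{prop}

\begin{proof}
Consider the complex \eqref{eq:cellular} for $U=V=\gl_{12}\otimes\Rred$. After base change to $\Rred=S/(I,x,y)$, the part of degree $-1$ of the surjection $D'$ is the map $d^2\colon V^g\rightarrow V$. Hence $d^2$ is onto, and the $r$ basis vectors of $\F$ of degree $-1$ give a basis of its kernel.

Now reduce $\rho_S$ modulo the $y_j$, the $h_j$ and the products~$x_ix_j$. The quotient ring is $\Rred\oplus\bigoplus_i\Rred x_i$. Over it, $\rho_S$ is an extension of $\sigma_2^{\mathrm{univ}}$ by $\sigma_1^{\mathrm{univ}}$, viewed as representations of~$F$. Its cocycle $c$ is linear in~$x$. Explicitly, $c(a_i)=\nu_i^{12}(1+\nu_i^{22})^{-1}$, where the superscripts denote blocks. Thus $c$ defines a linear map $\iota\colon(\Rred)^r\rightarrow V^g$ whose reduction is the inclusion of~$N_{12,k}$. By Nakayama's lemma,
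\[
(d^0,\iota)\colon V\oplus(\Rred)^r\longrightarrow V^g
\]
is an isomorphism. Besides, the image of $E$ over our quotient ring is $(c(w_j))_j$, and its coordinates in the above basis of $\ker d^2$ are the~$f_i$. So $d^1\circ\iota$ has matrix~$A$.

The complex \eqref{eq:cellular} is therefore the direct sum of a contractible complex and of $A\colon(\Rred)^r\rightarrow(\Rred)^r$, placed in degrees $1$ and~$2$. This decomposition persists after tensoring with~$B$.
\end{proof}

\section{Koszul complexes on the space of extensions}\label{s:Koszul}

In this section we use only the graded ring~$S$, the properties of $(\F,E,\lambda)$ listed in Proposition~\ref{prop:equations}, and the definition \eqref{eq:delta} of~$\delta$. Put
\[
C=S_0/(I_0,\delta)=R/(\delta).
\]
Our goal is the following result.

\begin{prop}\label{prop:flat}
If $C$ is finite over~$W$, then it is free over~$W$, and the $C$-module $C/pC$ is isomorphic to its $k$-linear dual.
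\end{prop}

Let $Y$ be the quotient of $\Spec P\smallsetminus\{x=0\}$ by the action of the multiplicative group given by the grading. It is covered by the affine spaces
\[
\Spec W[t,\,x_j/x_i,\,x_iy_j:1\leq j\leq r],\qquad i=1,\dots,r.
\]
These charts show that $Y$ is a closed subscheme of $\PP^{r-1}\times\Spec P_0$, and that it is smooth over $W$ of relative dimension
\[
e=s+2r-1.
\]
Its canonical bundle is trivial, because the degrees of the variables add up to zero. We put $X=Y\times_{\Spec P_0}\Spec S_0$. The morphism $X\rightarrow\Spec S_0$ is projective, and its closed fibre is the space $\PP^{r-1}_k$ of points $(0,\xi,0)$.

A graded $S$-module $G$ defines a sheaf $\widetilde G$ on~$X$. The \v Cech complex of the above covering gives an exact triangle
\begin{equation}\label{eq:triangle}
\RG_{(x)}(G)_0\longrightarrow G_0\longrightarrow\RG(X,\widetilde G),
\end{equation}
where $\RG_{(x)}$ is local cohomology with respect to the ideal $(x_1,\dots,x_r)$. The same holds for a bounded complex of graded modules.

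Let $K$ be the Koszul complex of~$E$. Its terms are $K^{-i}=\bigwedge^i\F^\vee$, and its differential is contraction with~$E$. We denote by $Z\subset X$ the zero scheme of~$E$. The complex $\widetilde K$ is exact outside~$Z$. Since $\delta x_i\in I$ for all~$i$, the morphism $Z\rightarrow\Spec S_0$ factors through $\Spec C$.

\begin{lemma}\label{lem:connective}
We have $H^i(X,\widetilde K)=0$ for $i>0$, and $H^0(X,\widetilde K)\simeq C$.
\end{lemma}

\begin{proof}
The sequence $x_1,\dots,x_r$ is regular, so $H^i_{(x)}(S)=0$ for $i\neq r$. The module $H^r_{(x)}(P)$ has a basis over $W[t]$ made of the monomials $x^{-a}y^b$ with all $a_i\geq1$ and all $b_i\geq0$. By flat base change, $H^r_{(x)}(S)$ vanishes in degrees greater than $-r$, and its part of degree $-r$ is generated over $S_0$ by $(x_1\cdots x_r)^{-1}$.

The standard basis of $K^{-i}$ is indexed by the choices of $i$ equations among the $f_j$, $f_j'$ and~$h_j$. The degree of a basis vector is the number of $f_j$ chosen minus the number of~$f_j'$. It is at most~$r$. Equality forces $i\geq r$, and for $i=r$ it holds for a single vector~$\omega$, which corresponds to $f_1,\dots,f_r$. Now $\RG_{(x)}(K)_0$ is represented by the complex $H^r_{(x)}(K)_0[-r]$. It follows that it has no cohomology in positive degrees, and that its $H^0$ is generated by the class of $(x_1\cdots x_r)^{-1}\omega$. By~\eqref{eq:triangle}, we have $H^i(X,\widetilde K)=0$ for $i>0$, and $H^0(X,\widetilde K)$ is the quotient of $H^0(K)_0=S_0/I_0$ by the image of this class.

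It remains to check that this image is~$\pm\delta$. Let $K(f)\subset K$ and $K(x)$ be the Koszul complexes of the sequences $(f_i)$ and~$(x_i)$. The exterior powers of $A$ define a morphism $K(f)\rightarrow K(x)$, which is the identity in cohomological degree $0$ and multiplication by $\delta$ in cohomological degree~$-r$. Transposing it and using the self-duality of Koszul complexes, we get a morphism
\[
\psi\colon K(x)\longrightarrow K(f)\subset K
\]
which, up to signs, is multiplication by $\delta$ in cohomological degree $0$ and sends the generator of $K(x)^{-r}$ to~$\omega$. As $K(x)$ resolves $S/(x)$, we may view $\psi$ as a class in $H^0$ of the first of the following complexes:
\[
\mathrm{RHom}_S(S/(x),K)\longrightarrow\RG_{(x)}(K)\longrightarrow K.
\]
The natural map $\mathrm{Ext}^r_S(S/(x),S)\rightarrow H^r_{(x)}(S)$ sends the standard generator to $(x_1\cdots x_r)^{-1}$. Hence the image of $\psi$ in the middle term is the class of $\pm(x_1\cdots x_r)^{-1}\omega$. Its image in $H^0(K)$ is $\psi(1)=\pm\delta$, as required.
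\end{proof}

The bundle $\widetilde\F$ has rank $e+1$, which is one too many. This is where the form $\lambda$ is used. Let $X^\circ\subset X$ be the open set on which $\lambda\colon\widetilde\F\rightarrow\OO_X$ is onto. The closed set $Z\smallsetminus X^\circ$ is proper over the local scheme $\Spec S_0$, and it misses the closed fibre by Proposition~\ref{prop:equations}(iii). Hence $Z\subset X^\circ$.

On $X^\circ$, the kernel $\G$ of $\lambda$ is a vector bundle of rank~$e$. Its determinant is that of~$\widetilde\F$, which is trivial by Proposition~\ref{prop:equations}(i). By Proposition~\ref{prop:equations}(ii), $E$ is a section of~$\G$. Let $K'$ be the Koszul complex of this section, placed in degrees $-e,\dots,0$. It is exact outside $Z$, and $Z$ is closed in~$X$. We may therefore extend it by zero and regard it as a perfect complex on~$X$.

\begin{lemma}\label{lem:reduced}
We have $H^i(X,K')=0$ for $i>0$, and $H^0(X,K')\simeq C$.
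\end{lemma}

\begin{proof}
Since $\lambda(E)=0$, exterior multiplication by $\lambda$ anticommutes with contraction with~$E$. On $X^\circ$, it gives an exact sequence of complexes
\[
0\longrightarrow K'[1]\longrightarrow\widetilde K\longrightarrow K'\longrightarrow0.
\]
All three are exact outside~$Z$. We obtain exact sequences
\[
H^{i+1}(X,K')\longrightarrow H^i(X,\widetilde K)\longrightarrow H^i(X,K')\longrightarrow H^{i+2}(X,K').
\]
The groups $H^i(X,K')$ vanish for large~$i$. By Lemma~\ref{lem:connective} and descending induction, they vanish for all $i>0$. The case $i=0$ of the sequence then gives the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
The scheme $X$ is flat over~$W$, so there is an exact triangle $K'\xrightarrow{\,p\,}K'\rightarrow K'_k$, where $K'_k$ is the restriction of $K'$ to~$X_k$. By Lemma~\ref{lem:reduced}, we have
\begin{equation}\label{eq:modp}
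H^1(X_k,K'_k)=0,\qquad H^0(X_k,K'_k)\simeq C/pC,
\end{equation}
and $H^{-1}(X_k,K'_k)$ maps onto the $p$-torsion submodule~$C[p]$.

Since $C$ is finite over~$W$, the scheme $Z_k$ is supported on the closed fibre. Hence the $S_0$-modules $H^i(X_k,K'_k)$ have finite length. We apply Grothendieck duality \cite{Har66} to the projective morphism $X_k\rightarrow\Spec S_0/p$. It is obtained by completing the base from $Y_k\rightarrow\Spec P_0/p$, and $Y_k$ is smooth of dimension $e$ with trivial canonical bundle. So the dualizing complex of $X_k$ is~$\OO_{X_k}[e]$, and we get isomorphisms of $S_0$-modules
\[
\Hom_k\left(H^i(X_k,K_k'),k\right)\simeq H^{e-i}\left(X_k,(K'_k)^\vee\right).
\]
As $\G$ has rank $e$ and trivial determinant, we have $(K'_k)^\vee\simeq K'_k[-e]$. The right-hand side is therefore $H^{-i}(X_k,K'_k)$.

For $i=1$, this and \eqref{eq:modp} give $H^{-1}(X_k,K'_k)=0$. Hence $C[p]=0$, and $C$ is free over~$W$. For $i=0$, we get the self-duality of $C/pC$.
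\end{proof}

\begin{rk}
The proposition fails without the form~$\lambda$. Take $r=1$ and $s=0$, with the equations $f=px$ and $f'=xy^2$. Then $C=k[xy]/(xy)^2$. So it is not enough that $\pi$ has as many relations as generators: our argument needs the identity \eqref{eq:Heegaard} among them.
\end{rk}

\section{Proofs of the main results}\label{s:proofs}

From now on we assume (H). By \eqref{eq:R} and Proposition~\ref{prop:torsion}, we have
\begin{equation}\label{eq:CmodJ}
C/JC=\Rred/(\tau).
\end{equation}
The same proposition and (H) show that $\tau$ vanishes at no point of the artinian ring $\Rred[1/p]$. Hence $\tau$ is a unit of that ring, and \emph{the ring \eqref{eq:CmodJ} has finite length}.

\subsection{Proof of Theorem \ref{main}}\label{ss:proof1}
Assume first that $\rhobar$ has an irreducible lift, and let $\varphi\colon R\rightarrow\OO_L$ be the map given by Lemma~\ref{lem:points}. Since $\varphi(J)\neq0$, Eq.~\eqref{eq:deltaJ} gives $\varphi(\delta)=0$. Thus $\delta$ is not a unit, and $A$ is singular modulo~$\m_0$. By Proposition~\ref{prop:torsion}, we have $H^1(M,\Vbar)\neq0$.

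Conversely, assume that $H^1(M,\Vbar)\neq0$. Then $\delta\in\m_0$, so $C$ is a non-zero complete local ring. We distinguish two cases.
\begin{itemize}
\item Suppose that $C$ is not finite over~$W$. Then $C/pC$ has positive dimension, and so it has a quotient which is a complete local domain of dimension one. The normalization of this quotient is isomorphic to $k[[u]]$. We obtain a local map $\varphi\colon C\rightarrow k[[u]]$ whose kernel is not the maximal ideal.
\item Suppose that $C$ is finite over~$W$. By Proposition~\ref{prop:flat}, it is free of positive rank. Hence there is a local map $\varphi\colon C\rightarrow\OO_L$, where $L$ is a finite extension of~$W[1/p]$.
\end{itemize}
In both cases $\varphi(J)\neq0$, because $C/JC$ has finite length. By Lemma~\ref{lem:points}(iii), the map $\varphi$ comes from an irreducible lift.

Finally, let $n=2$ and let $M$ be non-Haken. A non-trivial action of $\pi$ on a tree would give an incompressible surface in $M$ \cite[Prop.~2.3.1]{CuSh83}, so $\pi$ has Serre's property~(FA). For a finitely generated group with this property, the eigenvalues of a two-dimensional representation over any field are integral over $\Z$ \cite[I.6.2, Prop.~22]{Ser80}. The traces of a lift over $k((u))$ therefore lie in~$k$. By Lemma~\ref{lem:traces}, the associated map $\varphi$ takes its values in $k$, and hence kills~$J$. So the lift is reducible, by Lemma~\ref{lem:points}(ii). This completes the proof of Theorem~\ref{main}.

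\subsection{Proof of Theorem \ref{main2}}
By assumption, the first case of paragraph~\ref{ss:proof1} does not occur. Thus $C$ is finite over~$W$. By Proposition~\ref{prop:flat}, it is free over~$W$, and it is Gorenstein unless it is zero.

Let us show that $T=C$. By \eqref{eq:deltaJ}, we have $\delta\in\Ann_R(J)$. On the other hand, $JC$ contains a power of~$p$, since $C/JC$ has finite length. As $C$ has no $p$-torsion, every element of $\Ann_R(J)$ maps to zero in~$C$. Hence $\Ann_R(J)=(\delta)$, as claimed. The first isomorphism in (iii) is now~\eqref{eq:CmodJ}.

Since $\Rred$ is finite over $W$, Eq.~\eqref{eq:Rred} shows that $\overline h_1,\dots,\overline h_s,p$ is a system of parameters of the regular local ring $W[[t_1,\dots,t_s]]$. It is therefore a regular sequence, and $\Rred$ is free over~$W$. As $\tau$ is a unit of $\Rred[1/p]$, it is not a zero divisor in~$\Rred$.

Let $z\in R$ be such that $z\delta\in J$. Reducing modulo $J$, we find that $z\in J$, and then $z\delta=0$ by~\eqref{eq:deltaJ}. Thus $(\delta)\cap J=0$, which means that
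\[
R\simeq R/J\times_{R/(J,\delta)}R/(\delta).
\]
This completes the proof of (iii). It also shows that $R$ is a submodule of $\Rred\times T$, hence is free of finite rank over~$W$. This gives~(i).

A map $\varphi\colon R\rightarrow\OO_L$ with $\varphi(J)\neq0$ kills $\delta$, so it factors through~$T$. Conversely, a map from $T$ to a field of characteristic zero does not kill~$J$, because $JT$ contains a power of~$p$. Assertion (ii) now follows from Lemma~\ref{lem:points}.

\subsection{Proofs of the corollaries}
A non-Haken manifold has finite first homology. For a character of~$\pi$, the universal deformation ring is then the group algebra over $W$ of the $p$-part of $H_1(M,\Z)$. So the first half of (H) holds in both corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:HR}]
Put $G=H_1(M,\Z)$, and take $\sbar_1=\chi$ and $\sbar_2=\mathbf 1$. Since $p$ does not divide the order of~$G$, we have $\Rred=W$, and $V$ is the Teichm\"uller lift of~$\chi$. For the same reason,
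\[
H^1(M,V\otimes B)=\Hom_G\big(H_1(M',\Z),V\otimes B\big)
\]
for every $W$-module~$B$. Taking $B=W[1/p]$ shows that (H) holds. Taking $B=k$ shows that $H^1(M,\Vbar)\neq0$ if and only if $m>0$. Taking $B=W[1/p]/W$, we see that $H^2(M,V)\simeq H^1(M,V\otimes B)$ has length~$m$, so that $(\tau)=(p^m)$. Assertion (i) follows from Theorems~\ref{main} and~\ref{main2}.

The part of $H_1(M',\Z)\otimes W$ on which $G$ acts trivially is $H_1(M,\Z)\otimes W$, which is zero. So the direct implication in (ii) follows from~(i). Conversely, let $\rho\colon\pi\rightarrow\GL_2(\OO_L)$ be absolutely irreducible with reducible reduction. After a twist, it is a lift of $\chi\oplus\mathbf 1$ for some character~$\chi$. If $\chi$ were trivial, then $\rho(\pi)$ would be non-trivial and residually a finite $p$-group. It would have a quotient of order~$p$, contrary to our assumption on~$p$. Hence $\chi$ is non-trivial, and (i) applies.
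\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surgery}]
Let $\chi$ be a non-trivial character of $H_1(M,\Z)=\Z/a\Z$ with values in any field, and let $z$ be its value on the meridian. The core of the surgery solid torus generates $H_1(M,\Z)$. Hence this solid torus and its boundary have no cohomology with coefficients in~$\chi$. By the Mayer--Vietoris sequence, $H^1(M,\chi)$ is the corresponding cohomology group of the knot exterior. The Alexander module has a square presentation matrix with determinant~$\Delta$, so this group is non-zero if and only if $\Delta(z)=0$. In characteristic zero this gives~(H). In characteristic $p$ it identifies the condition of Theorem~\ref{main} with $\Delta(\zeta)=0$.
\end{proof}

\begin{rk}
For the figure-eight knot we have $\Delta(z)=z^2-3z+1$, and the surgeries of slope $5/b$ are non-Haken \cite[Ch.~4]{Thu79}. Modulo $11$, the number $\zeta=5$ has order $5$ and is a zero of~$\Delta$. So each of these manifolds has an irreducible two-dimensional representation in characteristic zero which is congruent to an abelian one at a place above~$11$.
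\end{rk}

\end{document}
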